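\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ff}{\mathbf f}
\newcommand{\sph}{\mathbf s}
\newcommand{\la}{\langle}
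\newcommand{\ra}{\rangle}

\title[Non-abelian mirror symmetry for K3 surfaces]{The non-abelian Berglund-H\"ubsch mirror symmetry for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that transposition yields mirror lattice polarized K3 surfaces for every invertible potential of K3 type, also when the group contains permutations of the variables. We determine exactly when the induced non-symplectic involutions are mirror in the sense of Dolgachev and Voisin. The results extend to reflexive polytopes with symmetries, and then account for all Dolgachev-Voisin pairs.
\end{abstract}

\maketitle

\section{Introduction}

The transposition rule of \cite{BH,Kr} assigns a mirror to the quotient of a Calabi-Yau hypersurface of Delsarte type by a group of diagonal symmetries. For K3 surfaces there is a second notion \cite{Dol,Voi}: surfaces polarized by lattices $K$ and $K^T$ belong to mirror families if $K^\perp\cong U\oplus K^T$. When $K$ and $K^T$ are the invariant lattices of non-symplectic involutions we speak of a \emph{Dolgachev-Voisin pair}. The Nikulin invariants are then $(r,a,\delta)$ and $(20-r,a,\delta)$.

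Artebani, Boissi\`ere and Sarti \cite{ABS} proved by a classification that the potentials $x^2+f(y,z,w)$ give Dolgachev-Voisin pairs. Their theorem was extended to $x^n+f(y,z,w)$ in \cite{CLPS,CP,BCP}. Barrett, Clayton, DeVries and Priddis \cite{BCDP} recently found a potential for which invariant lattices of diagonal symmetries are not mirror, while those of permutations are. In all these papers the group divided out is diagonal. Takahashi proposed a transposition for groups which also contain permutations, and Ebeling and Gusein-Zade \cite{EG} found that its behaviour depends on a \emph{parity condition}. Here we compare this non-abelian rule with lattice mirror symmetry, for all potentials.

Let $W$ be a non-degenerate invertible potential in four variables whose charges add up to $1$. Let $H$ be a diagonal group with $J_W\subset H\subset\SL(W)$, and let $\Gamma$ be a group of permutations of the variables preserving $W$ and $H$. If $W=x^2+f(y,z,w)$, we also allow $\Gamma$ to be any subgroup of $\la\iota\ra\times\Pi$, where $\iota(x)=-x$ and $\Pi$ is such a group of permutations. Put
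$$S=\Gamma\cap\SL_4(\IC),\qquad G=H\rtimes S,\qquad G^T=H^T\rtimes S,$$
and let $Y$, $Y^T$ be the minimal resolutions of $\{W=0\}/G$ and $\{W^T=0\}/G^T$.

\begin{theorem}\label{main}
For all $W,H,\Gamma$ as above, $Y$ and $Y^T$ belong to mirror families. More precisely, there are primitive sublattices $K\subset\Pic(Y)$ and $K^T\subset\Pic(Y^T)$, each containing a multiple of the hyperplane class, with
$$K^\perp\cong U\oplus K^T,\qquad (K^T)^\perp\cong U\oplus K.$$
Moreover, let $\Gamma=S$ consist of even permutations, and let $L(Y)$ be the Picard lattice obtained from a very general $G$-invariant deformation of $W$. Then
$$L(Y)^\perp\cong L_0(Y^T)\oplus\begin{cases}U(|S|)&\text{if $S$ is cyclic,}\\ \la |S|/2\ra\oplus\la -|S|/2\ra&\text{otherwise,}\end{cases}$$
where $L_0(Y^T)\subset \Pic(Y^T)$ is the lattice of toric classes defined in section \ref{s:quot}.
\end{theorem}

The cyclic subgroups of the alternating group on four letters are exactly those satisfying the parity condition. So this condition is not needed for the first statement, but it decides the form of the second. Without it $L(Y)$ may have no mirror lattice at all (Example \ref{ex:V4}).

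If $\Gamma\ne S$, then $\Gamma/S$ acts on $Y$ and $Y^T$ by non-symplectic involutions.

\begin{theorem}\label{inv}
Let $\Gamma\neq S$. The involutions of $Y$ and $Y^T$ form a Dolgachev-Voisin pair if and only if $\Gamma$ contains neither two disjoint transpositions, nor both $\iota$ and a transposition.
\end{theorem}

The theorem of \cite{ABS} is the case $\Gamma=\la\iota\ra$. It extends to $\Gamma=\la\iota\ra\times\Pi$ precisely when $\Pi$ consists of even permutations. Its analogue in higher order extends as well.

\begin{theorem}\label{higher}
Let $W=x^n+f(y,z,w)$ and let $S$ consist of even permutations of $y,z,w$. The invariant lattices $K$, $K^T$ of $x\mapsto e^{2\pi i/n}x$ on $Y$, $Y^T$ satisfy $K^\perp\cong U\oplus K^T$.
\end{theorem}

We prove Theorems \ref{main} and \ref{inv} for all three-dimensional reflexive polytopes with a group of symmetries (Theorems \ref{toricmain} and \ref{toricinv}), so the equations need not be of Delsarte type or quasismooth. In this generality there is a converse.

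\begin{theorem}\label{all}
Every Dolgachev-Voisin pair of invariants $(r,a,\delta)$, $(20-r,a,\delta)$ is realized by two polar reflexive polytopes with an admissible group of order two (Definition \ref{adm}).
\end{theorem}

The main tool is an equivariant isometry between the integral cohomology of Batyrev mirror K3 surfaces (Theorem \ref{Phi}). Forgetting the group, it gives the duality of lattices that Rohsiepe \cite{Roh} verified by computer, from which the case $S=1$ of Theorem \ref{main} can also be derived. Our cycles adapt the tropical cycles of Ruddat and Siebert \cite{RS}, and period asymptotics of the kind we use appear in \cite{AGIS,Yam}. The hyperk\"ahler description of mirror involutions is due to Gross and Wilson \cite{GW}. Mirror symmetry at the singular fibres of a quotient fibration was studied by Nahm and Wendland \cite{NW} for quotients of tori.

Section \ref{s:constr} passes from potentials to polytopes, and section \ref{s:coh} constructs the isometry. Sections \ref{s:quot} and \ref{s:inv} treat the symplectic quotients and their involutions. The four theorems are proved in section \ref{s:proof}.

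\section{The Berglund-H\"ubsch-Henningson-Takahashi construction}\label{s:constr}

\subsection{Hypersurfaces in toric threefolds}
Let $M,N$ be dual lattices of rank three and $\IT=\Hom(M,\IC^*)$. Let $\Delta\subset M_\IR$ be a reflexive polytope and $\nabla=\{\nu:\la\Delta,\nu\ra\ge-1\}$ its polar. We denote by $\cA$ and $\cB$ the sets of lattice points on the edges of $\Delta$ and $\nabla$, vertices included. A prime marks the objects obtained by exchanging $\Delta$ and $\nabla$.

The cones over the unit segments in the edges of $\nabla$ define a smooth, non-complete toric threefold $\IP$. A point $\nu\in\cB$ gives an orbit $O_\nu$ and a chart $\IT\cup O_\nu\cong O_\nu\times\IC$, whose last coordinate is a monomial $t$. A Laurent polynomial $F$ with Newton polytope $\Delta$ defines a projective surface $X=X_F\subset\IP$. Let $\cU$ be the Zariski open set of those $F$ for which $X$ is smooth. By \cite{Bat} these are K3 surfaces, with holomorphic form $\omega=\mathrm{Res}\,(F^{-1}d\log z_1\wedge d\log z_2\wedge d\log z_3)$.

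Let $D_\nu$ be the restriction to $X$ of the toric divisor of $\nu\in\cB$. Let $e$ be an edge of $\Delta$ with consecutive lattice points $m_0,\dots,m_\ell$, and put $\theta=m_1-m_0$. The part of $F$ supported on $e$ is $z^{m_0}$ times a polynomial in $z^\theta$. Assume that its roots $r_1,\dots,r_\ell$ are simple. If $\nu$ is interior to the dual edge $e^*$, of length $\ell^*$, then $D_\nu$ is a disjoint union of $(-2)$-curves $E_{\nu,i}=\{z^\theta=r_i\}$. For fixed $i$ these form a chain joining the divisors of the endpoints of $e^*$.

By \emph{boundary curves} we mean the $E_{\nu,i}$ and the $D_\nu$ with $\nu$ a vertex. They span a lattice $L\subset H^2(X,\IZ)$. Let $L_0\subset L$ be spanned by all the $D_\nu$, and let $T=L^\perp$. Finally let $C_e$ be spanned by the classes
$$c_{m_i\nu}=E_{\nu,i}-E_{\nu,i+1},\qquad 0<i<\ell,\quad \nu\text{ interior to }e^*.$$
Their intersection matrix is minus the tensor product of the Cartan matrices of $A_{\ell-1}$ and $A_{\ell^*-1}$. Over $\IQ$ we have an orthogonal decomposition $L=L_0\oplus\bigoplus_eC_e$. Its summands are monodromy invariant, so they are defined over all of $\cU$.

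\subsection{Admissible groups}
Let $P\subset\IR^2$ be a lattice polygon with the origin in its interior and all edges at lattice distance $1$ or $2$ from it. Then $Q=\{n:\la P,n\ra\ge-2\}$ is a polygon of the same kind, and
$$\Delta=\conv\big((1,0),\{-1\}\times P\big),\qquad \nabla=\conv\big((1,0),\{-1\}\times Q\big)$$
are polar reflexive polytopes. We call them \emph{pyramids}. Here $F=ax+g(y)+f(y)/x$ with $y\in(\IC^*)^2$. So $X$ is birational to the double cover of $(\IC^*)^2$ branched along $g^2=4af$. We denote the covering involution by $\iota$.

\begin{definition}\label{adm}
An \emph{admissible group} is a subgroup $\Gamma$ of the group $\Aut(\Delta)$ of lattice automorphisms of $\Delta$ or, for a pyramid, a subgroup of $\la\iota\ra\times\Aut(P)$. Let $\chi:\Gamma\to\{\pm1\}$ be the determinant, with $\chi(\iota)=-1$, and let $S=\ker\chi$.
\end{definition}

We take $F\in\cU$ and $F'\in\cU'$ invariant under the image of $\Gamma$ in $\Aut(\Delta)$. Such polynomials exist by Lemma \ref{smooth}, and they form connected sets. Then $\Gamma$ acts faithfully on $X$ and $X'$, and multiplies the holomorphic forms by $\chi$. Its elements have order $1,2,3,4$ or $6$.

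\subsection{Invertible potentials}
Let $W,H,\Gamma$ be as in the introduction. Let $A=(a_{ij})$ be the matrix of exponents, $\mathbf 1=(1,1,1,1)$, and $q=A^{-1}\mathbf 1$ the vector of charges. The potential $W^T$ has matrix $A^T$. The group $J_W$ is generated by $\exp(2\pi iq)$, and $\SL(W)$ is the group of diagonal symmetries of determinant one. Write $H=\tilde N/\IZ^4$, and let $\tilde M\subset\IZ^4$ be the lattice dual to $\tilde N$. Then $H^T=(A^T)^{-1}\tilde M/\IZ^4$.

By \cite{KS} we can order the monomials so that the $i$-th one is $x_i^{a_i}$ or $x_i^{a_i}x_j$. Here $a_i\ge2$, because $\sum q_i=1$. Hence the permutations preserving $W$ commute with $A$, and $\Gamma$ preserves $W^T$ and $H^T$.

\begin{pro}\label{reduction}
Let $\Delta$ be the convex hull of the $H$-invariant monomials of the same degree as $W$, centred at $x_1x_2x_3x_4$. Then $\Delta$ is reflexive and $\Gamma$ is admissible. The minimal resolutions of $\{W=0\}/H$ and $\{W^T=0\}/H^T$ are $\Gamma$-equivariant deformations of $X$ and $X'$. Along these deformations $L$ and $L'$ remain algebraic, and $L_0$, $L_0'$ contain multiples of the hyperplane classes.
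\end{pro}

\begin{proof}
As in \cite{ACG}, consider the dual lattices $M=\tilde M\cap q^\perp$ and $N=\tilde N\cap\mathbf 1^\perp$. The points $m_i=A^Te_i-\mathbf 1\in M$ and $\nu_j=e_j-q\in N$ satisfy $\la m_i,\nu_j\ra=a_{ij}-1$, and each quadruple spans a simplex with the origin in its interior. Transposition exchanges $(M,m_i)$ with $(N,\nu_j)$. The polytope $\Delta$ is the convex hull of the $m\in M$ with $\la m,\nu_j\ra\ge-1$ for all $j$.

Reflexivity follows by an argument of Skarke \cite{Sk}. Suppose that a facet has lattice distance $k\ge2$, and choose in it a unimodular triangle $p_1p_2p_3$. There is a lattice point $p=\sum\lambda_ip_i$ with $0\le\lambda_i<1$ and $\sum\lambda_i\equiv1/k$ modulo $1$. Replacing $p$ by $\sum p_i-p$ if needed, we get $\lambda_i\ge 0$ with $\lambda=\sum\lambda_i$ in $(0,1)$ or in $(1,2)$. In the first case all $\la p,\nu_j\ra\ge0$, which forces $p=0$. In the second case $p$ belongs to $\Delta$ and lies beyond the facet. Both are absurd.

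If $W=x^2+f$, an invariant monomial $xg$ is the midpoint of the invariant monomials $x^2$ and $g^2$. So $\Delta$ is a pyramid, and on both sides the covering involution is $x\mapsto-x$.

Laurent polynomials supported in $\Delta$, respectively $\nabla$, give linear systems of $H$-invariant, respectively $H^T$-invariant, hypersurfaces. They contain $W$, respectively $W^T$. The quasismooth members invariant under the permutations form a connected equisingular family which meets $\cU$, respectively $\cU'$. Resolving it gives the deformations. Orthogonality of $L$ to $\omega$ persists by analytic continuation. On a general member the order of an invariant monomial along a component of $D_\nu$ depends only on $\nu$, so its divisor lies in $L_0$.
\end{proof}

\section{The cohomology of a toric K3 surface}\label{s:coh}

\begin{theorem}\label{Phi}
Let $\Gamma$ be admissible. There are decompositions $H^2(X,\IZ)=U\oplus\Lambda$ and $H^2(X',\IZ)=U\oplus\Lambda'$, with $T=U\oplus T_0$ and $T'=U\oplus T_0'$, such that $\Gamma$ acts on $U$ by $\chi$. There is an isometry $\Phi:\Lambda\to\Lambda'$ with
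$$\Phi(L_0)=T_0',\quad \Phi(T_0)=L_0',\quad\Phi(C_e)=C'_{e^*},\quad \Phi g=\chi(g)\,g\Phi\ \ (g\in\Gamma).$$
\end{theorem}

The proof occupies this section.

\subsection{A region of smooth surfaces}
Fix a small $\eta>0$ and then a large $c_0$, both depending only on $\Delta$. For $h\in\IR^\cA$ put $\osc h=\max h-\min h$. Let $\Omega\subset\IR^\cA$ be the convex set defined by
\begin{itemize}
\item[(i)] $h(m_{i-1})-2h(m_i)+h(m_{i+1})>c_0$ along every edge;
\item[(ii)] $\min h>c_0(1+\osc h)$.
\end{itemize}
Let $\cR$ be the set of polynomials
$$F=1-\sum_{m\in\cA}w_m,\qquad w_m=a_mz^m,\qquad h=(-\log|a_m|)_m\in\Omega .$$
It is $\Aut(\Delta)$-invariant, and $\pi_1(\cR)=\IZ^\cA$. By (i) and Rouch\'e's theorem the roots of each edge polynomial have distinct absolute values. We order them increasingly.

\begin{lemma}\label{smooth}
We have $\cR\subset\cU$.
\end{lemma}

\begin{proof}
At a point $z\in X\cap\IT$ call $m$ dominant if $|w_m|\ge\eta\max_{m'}|w_{m'}|$. If the dominant points lie on one edge, by (i) there are at most two of them. They are linearly independent, so $\sum w_mm\neq0$ and $dF\ne0$.

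Otherwise the smallest face containing them is a facet or $\Delta$. The vector $x=\log|z|\in N_\IR$ satisfies the inequalities of the outer normal cone of that face up to an error $\osc h+|\log\eta|$. By Hoffman's bound for linear inequalities \cite{Hof}, $x$ is within $O(1+\osc h)$ of a ray $-\IR_{\ge0}\nu$, with $\nu$ a vertex of $\nabla$. By (ii) all $w_m$ with $\la m,\nu\ra\ge0$ are then small. The derivative of $F$ along $\nu$ equals $1-\sum(\la m,\nu\ra+1)w_m$, which is not zero.

Near $O_\nu$, with $\nu$ a vertex, the equation is
$$tF=-\sum_{\la m,\nu\ra=-1}tw_m+t\Big(1-\sum_{\la m,\nu\ra=0}w_m\Big)+O(t^2).$$
Apply the same alternative to the first sum, which is a function on $O_\nu$. In the first case this sum and its differential do not both vanish. In the second case $\log|z|\in N_\IR/\IR\nu$ is $O(1+\osc h)$, so the coefficient of $t$ is not zero. The remaining orbits meet $X$ transversally, since the edge polynomials have simple roots.
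\end{proof}

As base point take $a_m=\varepsilon b_m$, where the $b_m>0$ are $\Aut(\Delta)$-invariant and satisfy (i), and $\varepsilon>0$ is very small. The monodromy $\mu:\IZ^\cA\to O(H^2(X,\IZ))$ is trivial on $L$.

\subsection{Flows and cycles}
Orient $N$ and $M$ dually. This defines cross products $N\times N\to M$ and $M\times M\to N$. Orient dual edges, with primitive directions $\theta,\theta^*$, so that $\nu\times\theta^*=\theta$ for $\nu\in e^*$. Equivalently, $m\times\theta=\theta^*$ for $m\in e$.

A \emph{flag} is a pair $(m,\nu)\in\cA\times\cB$ with $\la m,\nu\ra=-1$. A \emph{flow} $u$ assigns to each flag a vector $u_{m\nu}\in m^\perp\subset N$, so that
$$\sum_\nu u_{m\nu}=0\ \text{ for all }m,\qquad \sum_mu_{m\nu}=n_\nu\nu,\ n_\nu\in\IZ,\ \text{ for all }\nu .$$
Put $u'_{\nu m}=\nu\times u_{m\nu}$. Since $m\times u'_{\nu m}=u_{m\nu}$, the map $u\mapsto u'$ is a bijection onto the flows of the polar pair. We write $\sum_\nu u'_{\nu m}=n'_mm$. For $m\in e$ and $\nu\in e^*$ we have
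\begin{equation}\label{sym}
\la u'_{\nu m},\theta^*\ra=-\la\theta,u_{m\nu}\ra .
\end{equation}

We construct two kinds of charts. For each flag choose a compact torus $\{|y|=\mathrm{const}\}\subset O_\nu$ on which the other terms of the face dual to $\nu$ have total absolute value less than $\frac\eta2|w_m|$. This is possible by (i). Let $K_\nu\subset O_\nu$ be the preimage under $\log|\cdot|$ of a large closed ball, containing these tori in its interior. For small $\varepsilon$ and $y\in K_\nu$, the function $tF=t-O(\varepsilon)$ has exactly one zero with $|t|<1$. This gives a holomorphic embedding $j_\nu:K_\nu\to X$.

For $m\in\cA$ put
$$V_m=\Big\{z\in\IT:\ w_m=1,\ \sum_{m'\ne m}|w_{m'}|<\eta\Big\}.$$
This is the product of a real $2$-torus and a convex set, and $H_1(V_m)=m^\perp$. Let $\nabla_m$ be the face of $\nabla$ where $m=-1$. For $z\in V_m$ and $\xi\in\nabla_m$, the function $F(ze^{\zeta\xi})=1-e^{-\zeta}+O(\eta)$ has exactly one zero with $|\zeta|<1$. This gives a continuous map $j_m:V_m\times\nabla_m\to X\cap\IT$.

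The torus of a flag lifts isomorphically to a torus in $V_m$, on which $j_m(\cdot,\nu)$ agrees with $j_\nu$. Orient it by $\det(\nu,\cdot,\cdot)$. On $m^\perp$ this form does not depend on $\nu$, and the graph of flags is connected. So all these tori have the same class $\ff\in H_2(X,\IZ)=H^2(X,\IZ)$. It lies in $T$, satisfies $\ff^2=0$, and is fixed by $\mu$, since the charts exist for all arguments of the $a_m$.

\begin{lemma}\label{cycle}
For every flow $u$ there is a class $\gamma(u)\in H^2(X,\IZ)$ with
$$\gamma(u)\cdot D_\nu=n_\nu,\qquad \gamma(u)\cdot E_{\nu,i}=\sum_{k\ge i}\la\theta,u_{m_k\nu}\ra,\qquad \mu(m)\gamma(u)=\gamma(u)+n'_m\ff .$$
Here $m\in\cA$ is regarded as a generator of $\IZ^\cA$.
\end{lemma}

\begin{proof}
In the torus of each flag choose a loop $l_{m\nu}$ of class $u_{m\nu}$. By the flow conditions there are $2$-chains $\beta_m$ in $V_m\times\nabla_m$ and $\beta_\nu$ in $K_\nu$ with $\partial\beta_m=\sum_\nu l_{m\nu}\times\{\nu\}$ and $\partial\beta_\nu=\sum_ml_{m\nu}$. Put
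$$\gamma(u)=\sum_\nu j_\nu(\beta_\nu)-\sum_mj_m(\beta_m).$$
Only $j_\nu(\beta_\nu)$ meets $D_\nu$. The first two numbers are therefore the winding numbers of $t\circ j_\nu$ and of $z^\theta-r_i$ along $\partial\beta_\nu$. The former is $n_\nu$. The latter is as stated, because $|z^\theta|>|r_i|$ on the torus of $(m_k,\nu)$ if and only if $k\ge i$.

Now replace $a_m$ by $e^{i\varphi}a_m$, for $0\le\varphi\le2\pi$. Fix a flag $(m,\nu_0)$. Move $V_m$ and $\beta_m$ by the translation $e^{i\varphi\nu_0}$, and add to each $\beta_\nu$ the cylinder swept out by $l_{m\nu}$. This is a continuous family of cycles. After a full turn it has changed by
$$\sum_\nu\det(\nu,\nu_0,u_{m\nu})\,\ff=-\sum_\nu\la u'_{\nu m},\nu_0\ra\,\ff=n'_m\ff.\qedhere$$
\end{proof}

\begin{lemma}\label{onto}
Over $\IQ$, the only relations among the boundary curves are the divisors of monomials. Every element of $\Hom(L,\IZ)$ or of $\Hom(L_0,\IZ)$ is the intersection with some $\gamma(u)$.
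\end{lemma}

\begin{proof}
Prescribe integers $n_\nu$ for the vertices and $n_{\nu,i}$ for the curves $E_{\nu,i}$, and put $n_\nu=\sum_in_{\nu,i}$ for the other $\nu$. Assume $\sum n_\nu\nu=0$. It suffices to find a flow with these intersection numbers.

Let $\nu$ be interior to $e^*$. Since $m_k,\theta$ are part of a basis of $M$, we can choose $u_{m_k\nu}\in m_k^\perp$ with $\la\theta,u_{m_k\nu}\ra=n_{\nu,k}-n_{\nu,k+1}$, where $n_{\nu,0}=n_{\nu,\ell+1}=0$. The vector $\sum_ku_{m_k\nu}-n_\nu\nu$ is orthogonal to $\theta$ and $m_0$. Subtracting it from $u_{m_0\nu}$ gives the flow condition at $\nu$.

Each $m$ lies in a flag with a vertex of $\nabla$, so we can choose the remaining vectors to satisfy the conditions at all $m$. What is left is an error in $N$ at each vertex of $\nabla$, and these errors add up to zero. If $\nu_1,\nu_2$ are the endpoints of $e^*$, then $m_0^\perp+m_1^\perp=N$. Hence, using the four flags $(m_k,\nu_j)$ with $k=0,1$, we can move any error from $\nu_1$ to $\nu_2$ without affecting the other conditions. The edge graph of $\nabla$ is connected, so all errors can be cancelled.
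\end{proof}

Let $\Delta$ have $f_0$ vertices, $f_1$ edges and $f_2$ facets. By the lemma,
$$\rk L=f_2+\sum_e\ell(\ell^*-1)-3,\qquad \rk L_0'=f_0+\sum_e(\ell-1)-3.$$
Euler's formula and the identity $\sum_e\ell\ell^*=24$ (see \cite{GHS}) give
\begin{equation}\label{rank}
\rk L+\rk L_0'=20 .
\end{equation}

\subsection{The monodromy}
When all $a_m>0$, the positive real points of $X\cap\IT$ bound a convex body in logarithmic coordinates. They form a totally real sphere, whose class $\sph\in T$ has $\sph^2=-2$. It meets the torus of a flag transversally in one point, and we orient it so that $\sph\cdot\ff=1$. Put $U=\la\ff,\sph\ra$, $\Lambda=U^\perp$ and $T_0=T\cap\Lambda$.

For $v\in T_0\otimes\IQ$ let $N_v(x)=(x\cdot v)\ff-(x\cdot\ff)v$. For $k\in\IZ^\cA$ let $D'_k=\sum k(m)D'_m\in L_0'$.

\begin{pro}\label{mon}
We have $\mu(k)=\exp N_{v(k)}$ with $v(k)\in T_0$, and $D'_k\mapsto v(k)$ is an isometry of $L_0'$ onto $T_0$. Moreover $\gamma(u)\cdot\ff=0$ and $\gamma(u)\cdot v(m)=n'_m$.
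\end{pro}

\begin{proof}
Let $h\in\IZ^\cA$ satisfy $\tau h\in\Omega$ for all large $\tau$. This holds for all lattice points of a nonempty open cone. Consider the family $a_m=\lambda^{h(m)}$, whose monodromy around $\lambda=0$ is $\mu(h)$. Taking the residue in $t$ shows that the period of $\ff$ is $\pm(2\pi i)^2$ times the constant term of $\sum_{n\ge0}(\sum w_m)^n$. So its absolute value tends to $(2\pi)^2$ as $\lambda\to0$.

For $\lambda=e^{-\tau}$ the period of $\sph$ is $\pm\frac{d}{dc}V_\tau(0)$, where
$$V_\tau(c)=\vol\Big\{x\in N_\IR:\ \log\sum_m e^{\la m,x\ra-\tau h(m)}\le c\Big\}.$$
The functions $\tau^{-3}V_\tau(\tau c)$ converge to $\vol\Pi_{h+c}$, where $\Pi_h=\{x:\la m,x\ra\le h(m),\ m\in\cA\}$. Their cube roots are concave by the Brunn-Minkowski inequality, so their derivatives at $0$ converge too. Thus the period of $\sph$ is asymptotic to $\pm\tau^2$ times the sum of the lattice areas of the facets of $\Pi_h$.

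By (ii) the normal fan of $\Pi_h$ refines the fan over the faces of $\Delta$. By (i) it contains the fan of $\IP'$, and its set of rays is $\cA$. So $X'$ is an anticanonical divisor in the toric variety of $\Pi_h$, the class $D'_h$ is ample, and the sum of the areas is $\frac12(D'_h)^2$. In particular $L_0'$ is non-degenerate, by the Hodge index theorem.

Let $N_h=\frac1n\log\mu(nh)$, where $\mu(nh)$ is unipotent. Since a period grows like $\tau^2$, we have $N_h^2\ne0$. For such a degeneration \cite{Sch,FS}, one has $N_h(x)=(x\cdot v)f_h-(x\cdot f_h)v$ with rational classes satisfying $f_h^2=f_h\cdot v=0$ and $v^2>0$. Moreover the period is proportional to $\exp(\frac{\log\lambda}{2\pi i}N_h)\psi(\lambda^{1/n})$, with $\psi$ holomorphic and $\psi(0)\cdot f_h\ne0$.

As $N_h$ kills $L$, the classes $f_h,v$ lie in $T_\IQ$, which has signature $(2,*)$. As $N_h$ kills $\ff$, the isotropic vector $\ff$ is orthogonal to both, hence proportional to $f_h$. Therefore $N_h=N_{v(h)}$ for some $v(h)\in T_0\otimes\IQ$ of positive square. The ratio of the periods of $\sph$ and $\ff$ is then asymptotic, in absolute value, to $\frac12v(h)^2\tau^2/(2\pi)^2$. Comparing the two computations gives
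$$v(h)^2=(D'_h)^2 .$$
The $\mu(k)$ commute, so $v$ extends linearly to $\IZ^\cA$ and this identity holds for all $h$. By \eqref{rank}, $v$ induces an isometry of $L_0'\otimes\IQ$ onto $T_0\otimes\IQ$.

Each $\mu(k)$ fixes $\ff$ and commutes with all $N_{v(h)}$. So it acts trivially on $(\ff^\perp\cap T)/\ff$ and is unipotent. Hence $\mu(k)=\exp N_{v(k)}$, and applying this to $\sph$ shows that $v(k)$ is integral. The formulas for $\gamma(u)$ now follow from Lemma \ref{cycle}. By Lemma \ref{onto} for $X'$, the vectors $(n'_m)_m$ give all of $\Hom(L_0',\IZ)$. Thus every integral linear form on $v(\IZ^\cA)$ extends to $H^2(X,\IZ)$. So $v(\IZ^\cA)$ is primitive and equals $T_0$.
\end{proof}

An element $g\in\Aut(\Delta)$ satisfies $g\mu(k)g^{-1}=\mu(gk)$. So it preserves $\IZ\ff$, which is the $\mu$-invariant part of $T$. Clearly $g\sph=\chi(g)\sph$. It follows that
\begin{equation}\label{equiv}
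g\ff=\chi(g)\ff,\qquad v(gk)=\chi(g)\,gv(k).
\end{equation}

\begin{lemma}\label{generic}
Let $S\subset\Aut(\Delta)\cap\SL(M)$. If a subspace $V\subset T_\IQ^S$ is stable under $\mu(k)$ for all $S$-invariant $k$, and $\omega\in V_\IC$, then $V=T_\IQ^S$.
\end{lemma}

\begin{proof}
We have $\omega\cdot\ff\ne0$. Applying $N_{v(k)}^2$ and $N_{v(k)}$ to $\omega$ shows that $V$ contains $\ff$ and these $v(k)$. By \eqref{equiv} they span the hyperplane $\ff^\perp$ of $T^S_\IQ$, and $\omega$ is not in it.
\end{proof}

\subsection{Proof of Theorem \ref{Phi}}
Over $\IQ$ we have $\Lambda=L_0\oplus\bigoplus C_e\oplus T_0$. By Proposition \ref{mon} for $X$ and $X'$, the assignments
$$D_\nu\mapsto v'(\nu),\qquad c_{m\nu}\mapsto-c'_{\nu m},\qquad v(m)\mapsto D'_m$$
define a rational isometry $\Phi$. Let $\bar\gamma(u)\in\Lambda$ be the projection of $\gamma(u)$. Its products with $D_\nu$, $c_{m\nu}$ and $v(m)$ are $n_\nu$, $\la\theta,u_{m\nu}\ra$ and $n'_m$. By \eqref{sym} it follows that $\Phi\bar\gamma(u)=\bar\gamma'(u')$. By Lemma \ref{onto} the classes $\bar\gamma(u)$ and $T_0$ generate $\Lambda$. Hence $\Phi(\Lambda)\subset\Lambda'$, and equality holds because both lattices are unimodular.

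Let $g\in\Aut(\Delta)$. The relation $\Phi g=\chi(g)g\Phi$ holds on $L_0$ and $T_0$ by \eqref{equiv}. It holds on $C_e$ because $c_{m\nu}$ changes sign with $\theta$, and $g\nu\times g\theta^*=\chi(g)\,g\theta$.

It remains to treat $\iota$ for a pyramid. Let $F$ be general and let $\nu_*$ be the apex of $\nabla$. The chart of $\nu_*$ meets $X$ in the double cover $ax^2+gx+f=0$ of $(\IC^*)^2$. So $\iota$ permutes the components of the $D_\nu$ with $\nu\ne\nu_*$, and it preserves the orders of the monomials in $y$ along them. These orders determine $\nu$, so $\iota D_\nu=D_\nu$. The divisor of $x$ expresses $D_{\nu_*}$ through the other $D_\nu$. Hence $\iota=1$ on $L_0$.

If $e$ is an edge of the base, then $z^\theta$ is a monomial in $y$, and $\iota=1$ on $C_e$. If $e$ contains the apex and $C_e\neq0$, then $\ell=2$ and $\iota$ exchanges the two roots, so $\iota=-1$ on $C_e$. The anti-invariant part of $T_\IQ$ is monodromy invariant, so $\iota=-1$ on $T$ by Lemma \ref{generic}. Since $L_0$ contains a class which is ample on all members, the Torelli theorem extends $\iota$, with this action, to the whole family over $\cU$. Polarity exchanges the two kinds of edges. Therefore $\Phi\iota=-\iota\Phi$. \qed

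\section{Quotients by symplectic automorphisms}\label{s:quot}

Let $\Gamma$ be admissible, and let $Y,Y'$ be the minimal resolutions of $X/S$, $X'/S$. Let $R\subset H^2(Y,\IZ)$ be spanned by the exceptional curves. Pushing forward cycles which avoid the points with non-trivial stabilizer gives a map $\pi_*:H^2(X,\IZ)\to R^\perp$. It identifies $R^\perp_\IQ$ with $H^2(X,\IQ)^S$, multiplying the form by $|S|$. We define primitive sublattices of $\Pic(Y)$ by
$$L_0(Y)=H^2(Y,\IZ)\cap(\pi_*L_0)_\IQ,\qquad L(Y)=H^2(Y,\IZ)\cap(\pi_*L\oplus R)_\IQ .$$
We write $\cW(\cdot)$ for Weyl groups.

\subsection{Equivariant deformations}
The following is essentially known \cite{Ni1,DIK}. We give the proof in the form we need.

\begin{lemma}\label{deform}
Let a finite group $\Gamma$ act on K3 surfaces $X_1,X_2$, multiplying both holomorphic forms by $\chi:\Gamma\to\{\pm1\}$. Let $\phi:H^2(X_1,\IZ)\to H^2(X_2,\IZ)$ be an equivariant isometry. Then $X_1$ deforms equivariantly to $X_2$ or to its complex conjugate. If $\chi=1$, then $X_1$ deforms equivariantly to $X_2$ with parallel transport $\pm\phi$.
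\end{lemma}

\begin{proof}
Marked K3 surfaces with a K\"ahler class are parametrized by the pairs $(\IC\omega,\kappa)$, with $\omega$ a period and $\kappa\perp\omega$ of positive square, such that no root is orthogonal to both \cite[Ch.~VIII]{BHPV}. By the Torelli theorem, a path of such pairs with $\kappa$ invariant and $\omega$ in the $\chi$-eigenspace $H^\chi$ gives an equivariant deformation.

If $\chi=1$, the space of all invariant pairs has two components, exchanged by $\kappa\mapsto-\kappa$. The roots remove a locally finite union of subsets of codimension three. This proves the last claim.

If $\chi\ne1$ there are four components, permuted by $\kappa\mapsto-\kappa$ and $\omega\mapsto\bar\omega$. Roots not orthogonal to $H^\chi$ remove subsets of codimension at least two. The other roots divide the positive cone of $(H^\chi)^\perp$ into chambers, and the two K\"ahler classes lie in $\Gamma$-invariant chambers. The element of the Weyl group carrying one to the other is unique, so it commutes with $\Gamma$. After composing $\phi$ with it, the two pairs can be joined.
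\end{proof}

\subsection{An elliptic model}\label{model}
The lattice $\Lambda_S=(\Lambda^S)^\perp\subset\Lambda$ has no roots, since on $X$ it is orthogonal to $\omega$ and to an invariant K\"ahler class. Choose very general orthogonal vectors $\alpha\in\Lambda_\IR^\Gamma$ and $\beta\in\Lambda_\IR^\chi$ of square $4$. Let $X_0$ be a K3 surface marked by $U\oplus\Lambda$, with period $\alpha+i\beta$. Then $\Pic(X_0)=U\oplus\Lambda_S$. We can choose the marking so that $\ff$ is the fibre of an elliptic fibration. All its fibres are irreducible, $\sph$ is a section, and $\kappa=\sph+3\ff$ is ample of square $4$.

Give $X_0$ the Ricci-flat metric of class $\kappa$. Let $I_\alpha,I_\beta,I_\kappa$ be the complex structures with K\"ahler classes $\alpha,\beta,\kappa$. By the Torelli theorem $\Gamma$ acts holomorphically and isometrically on $(X_0,I_\alpha)$. The subgroup $S$ preserves the whole hyperk\"ahler structure. The other elements are antiholomorphic for $I_\kappa$, and preserve the fibration and the section.

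The fibrewise inversion $\epsilon$ is an isometry commuting with $\Gamma$. It acts as $1$ on $U$ and as $-1$ on $\Lambda$. Replacing each $g\notin S$ by $g\epsilon$ gives an action of $\Gamma$ which is holomorphic for $I_\beta$. By Theorem \ref{Phi}, Lemma \ref{deform} applies to $X$ and $(X_0,I_\alpha)$ with the first action, and to $X'$ and $(X_0,I_\beta)$ with the second.

Let $Y_0$ be the minimal resolution of $(X_0,I_\kappa)/S$. Lemma \ref{deform}, applied to $S$ alone, gives isometries
\begin{equation}\label{ident}
H^2(Y,\IZ)\cong H^2(Y_0,\IZ)\cong H^2(Y',\IZ)
\end{equation}
which preserve $R$ and are compatible with $\pi_*$ and $\mathrm{id}_U\oplus\Phi$.

The group $S$ acts faithfully on the base $\IP^1$, because its non-trivial elements have isolated fixed points. Let $b\in\IP^1$ have stabilizer of order $n>1$. An element of order $2$, respectively $3$, has $8$, respectively $6$, fixed points \cite{Ni1}, lying in two fibres. A smooth fibre contains $4$, respectively $3$, of them, and a nodal or cuspidal fibre contains fewer. So the fibre over $b$ is smooth.

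Thus $Y_0$ is an elliptic surface with fibre class $\pi_*\ff$ and a section $\Sigma$. The fibre at the image of $b$ consists of a central curve of multiplicity $n$ and of exceptional chains, one of which has type $A_{n-1}$ and meets $\Sigma$. Let $E_b$ be spanned by the components which do not meet $\Sigma$. The possibilities are as follows; the last row is used below.
$$\begin{array}{c|cccc}
n&2&3&4&6\\\hline
\text{chains}&4A_1&3A_2&2A_3+A_1&A_5+A_2+A_1\\
E_b&D_4&E_6&E_7&E_8\\
Z_b&A_1&A_2&A_3&A_4
\end{array}$$
Let $E=\bigoplus E_b$, the sum being over the $S$-orbits of such points. Then
$$H^2(Y_0,\IZ)=\la\pi_*\ff,\Sigma\ra\oplus\Lambda_Y,\qquad\la\pi_*\ff,\Sigma\ra\cong U,\qquad (\Lambda_Y)_\IQ=(\pi_*\Lambda\oplus E)_\IQ .$$

\subsection{The mirror lattices}
Let $d$ be the exponent of $S$, that is, the least common multiple of the orders $n$. The classification of finite groups acting on $\IP^1$ gives $d=|S|$ if $S$ is cyclic or dihedral of order $6$, and $d=|S|/2$ otherwise. Put $U_S=U(d)$ in the first case and $U_S=\la d\ra\oplus\la-d\ra$ in the second.

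\begin{theorem}\label{toricmain}
Let $\Delta$ be reflexive and $\Gamma$ admissible.
\begin{itemize}
\item[1)] There are primitive lattices $L_0(Y)\subset K\subset L(Y)$ and $L_0(Y')\subset K'\subset L(Y')$ with $K^\perp\cong U\oplus K'$ and $(K')^\perp\cong U\oplus K$.
\item[2)] $L(Y)^\perp\cong U_S\oplus L_0(Y')$.
\item[3)] If $\Gamma=S\subset\Aut(\Delta)$ and $F$ is a very general invariant polynomial, then $\Pic(Y)=L(Y)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the identifications \eqref{ident}.

1) Let $Z_b\subset E_b$ be a lattice of the type given in the table, spanned by exceptional curves. We claim that some element of $\cW(E_b)$ maps $Z_b^\perp\subset E_b$ into $R_\IQ$. All root subsystems of type $Z_b$ in $E_b$ are conjugate \cite{Car}. For $n\le4$ the chain meeting $\Sigma$ gives such a subsystem, modulo the fibre class, and its complement is rationally spanned by the other chains. For $n=6$ the complement of $A_4$ in $E_8$ is again $A_4$. This proves the claim.

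Let $Z=\bigoplus Z_b$, let $Z^\perp$ be its complement in $E$, and choose $w\in\cW(E)$ with $wZ^\perp\subset R_\IQ$. Put
$$K=\Lambda_Y\cap(\pi_*L\oplus Z)_\IQ,\qquad K'=\Lambda_Y\cap(\pi_*T_0\oplus wZ^\perp)_\IQ .$$
Since $w$ is trivial on $\pi_*\Lambda$, the lattices $wK$ and $K'$ are orthogonal complements in $\Lambda_Y$. The inclusions for $K$ are clear, and those for $K'$ follow from $\Phi(T_0)=L_0'$.

2) Let $\Sigma^\circ=\pi_*\sph/|S|$ be the orthogonal projection of $\Sigma$ to $R^\perp_\IQ$. As $d$ annihilates the discriminant group of $R$, the class $d\Sigma^\circ$ is integral. The classes $\pi_*\ff$ and $d\Sigma^\circ$ have intersection matrix
$$d\begin{pmatrix}0&1\\1&-2d/|S|\end{pmatrix},$$
so they span a copy of $U_S$. Let $x\in R^\perp$. Then $x\cdot d\Sigma^\circ=d(x\cdot\Sigma)$. Also, for every $b$, the number $x\cdot\pi_*\ff$ is $n$ times the product of $x$ with the central curve. So both products are divisible by $d$, and $U_S$ is an orthogonal summand of $R^\perp$. Therefore
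$$L(Y)^\perp=U_S\oplus\big(H^2(Y,\IZ)\cap(\pi_*T_0)_\IQ\big)\cong U_S\oplus L_0(Y').$$

3) The rational transcendental space of the very general $X$ is contained in $T_\IQ^S$ and is monodromy invariant. It equals $T_\IQ^S$ by Lemma \ref{generic}. Its image under $\pi_*$ is the rational transcendental space of $Y$.
\end{proof}

\section{Non-symplectic involutions on the quotients}\label{s:inv}

Assume $\Gamma\ne S$, and let $\sigma,\sigma'$ be the induced involutions of $Y,Y'$. By a \emph{reflection} we mean an involution in $\Gamma\setminus S$ which has a fixed point on $X$.

\begin{theorem}\label{toricinv}
The involutions $\sigma,\sigma'$ form a Dolgachev-Voisin pair if and only if $\Gamma$ does not contain two distinct commuting reflections. In all cases the ranks of the invariant lattices satisfy
$$r+r'=20+p,$$
where $p$ is the number of singular points of $X/S$ of type $A_1$, $A_3$ or $A_5$ fixed by $\Gamma/S$.
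\end{theorem}

\begin{proof}
By \S\ref{model} we may replace $X$ and $X'$ by $(X_0,I_\alpha)$ and $(X_0,I_\beta)$. The two actions of $\Gamma$ induce antiholomorphic involutions $j$ and $j'=j\epsilon$ of $Y_0$. Both act as $-1$ on $\la\pi_*\ff,\Sigma\ra$, and $j'=-j$ on $\pi_*\Lambda$. On the components of the fibres each acts as minus a permutation. On $E_b$ the inversion $\epsilon$ acts as $-w_b$, where $w_b$ is the longest element of $\cW(E_b)$.

\emph{Comparison of $\sigma$ with $j$.} Rotating $I_\alpha$ to $I_\kappa$ gives a smooth family of resolutions of the fixed orbifold $X_0/S$. So there is a diffeomorphism $Y\to Y_0$ which is the identity outside small neighbourhoods of the exceptional chains. Through it, $\sigma$ and $j$ agree on $R^\perp$ and permute the chains in the same way. They also agree on the discriminant group of $R$, which is the first homology of the boundary of these neighbourhoods. An isometry of $A_k$ acting trivially on the discriminant group lies in the Weyl group. Hence $\sigma\in\cW(R)j$.

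Being holomorphic, $\sigma$ preserves a chamber of $R$. The coset $\cW(R)j$ contains exactly one element preserving a given chamber. So, up to conjugation, we may take for $\sigma$ any element of the coset which preserves some chamber. We take $\sigma=j$ on every pair of chains exchanged by $j$. On a chain preserved by $j$ we have $j=-1$, and we take for $\sigma$ minus the longest element for some chamber. For $A_2$ this is minus any reflection. The same applies to $\sigma'$ and $j'$.

\emph{The ranks.} On a preserved chain $A_k$ the trace of $\sigma$ is $1$ for odd $k$ and $0$ for even $k$. The points of $X_0$ with stabilizer of even order in $S$ are $2$-torsion points of their fibres, so they are fixed by $\epsilon$. Hence $\sigma$ and $\sigma'$ both have trace $p$ on $R$. Both have trace $-2$ on $\pi_*U$, and their traces on $\pi_*\Lambda$ are opposite. Therefore $(2r-22)+(2r'-22)=2p-4$, which is the formula.

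The group $\Gamma$ acts faithfully on the sphere $\IP^1$, and its reflections are the elements acting as reflections of the sphere. Two distinct commuting reflections have a common fixed point $b$, for which $n$ is even. The point of the section over $b$ then gives $p>0$, so the involutions are not mirror.

\emph{The lattices.} Assume that no two distinct reflections commute. If $j$ preserves the fibre of $b$ in $Y_0$, the stabilizer of $b$ in $\Gamma$ is dihedral of order $2n$, so $n=3$. We show that $\sigma$ and $\sigma'$ can be chosen in $\cW(E)j$ and $\cW(E)j'$, in such a way that $-\sigma$ and $\sigma'$ are conjugate on $E$ under $\cW(E)$.

If $j$ exchanges $E_b$ and $E_c$, then on their sum $\sigma=j$ and $\sigma'=-jw_bw_c=-w_bjw_b$.

If $j$ preserves $E_b=E_6$, it preserves the chain meeting $\Sigma$, while $\epsilon$ exchanges the other two chains. So one of $j,j'$ preserves all three chains, and by symmetry we may assume it is $j$. On $E_b$ we then have $j=-1$ and $j'=w_b$. Let $s_1,s_2,s_3$ be the reflections in the three curves adjacent to the central curve, with $s_1$ belonging to the chain which meets $\Sigma$. We can take
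$$\sigma=-s_1s_2s_3,\qquad\sigma'=s_1w_b\qquad\text{on }E_b.$$
The $(-1)$-eigenspace of $w_b$ has dimension four and contains the root of $s_1$. So $-\sigma$ and $\sigma'$ are involutions in $\cW(E_6)$ whose $(-1)$-eigenspaces have dimension three. Such involutions form the single conjugacy class $3A_1$ \cite{Car}.

With these choices $\sigma=\sigma'=-1$ on $\la\pi_*\ff,\Sigma\ra$, and $\sigma'$ is conjugate to $-\sigma$ on $\Lambda_Y$. So the anti-invariant lattice of $\sigma$ is isometric to the sum of $U$ and the invariant lattice of $\sigma'$.
\end{proof}

\section{The non-abelian Berglund-H\"ubsch mirror symmetry for K3 surfaces}\label{s:proof}

\subsection{Proof of Theorems \ref{main} and \ref{inv}}
By Proposition \ref{reduction} we may identify $Y^T$ with $Y'$ up to deformation. Theorem \ref{main} then follows from Theorem \ref{toricmain}, since the non-cyclic groups of even permutations of four letters have order $4$ or $12$. The involutions in $\Gamma\setminus S$ are transpositions or $\iota$, and each of them fixes a curve. So Theorem \ref{inv} follows from Theorem \ref{toricinv}. \qed

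\begin{example}\label{ex:V4}
Let $W$ be the Fermat quartic, $H=\SL(W)$, and $S$ the Klein four-group of even permutations. Then $X'$ is a quartic, and $L_0'$ is generated by the hyperplane class $h$. A class of $L_0(Y^T)$ which pulls back to $kh$ has square $k^2$, so $k$ is even. The value $k=2$ occurs, because the $S$-invariant quadrics have no base point. Hence $L_0(Y^T)=\la4\ra$ and
$$L(Y)^\perp\cong\la2\ra\oplus\la-2\ra\oplus\la4\ra .$$
All products in this lattice are even. A decomposition $U(m)\oplus\la2k\ra$ could therefore only be $U(2)\oplus\la4\ra$, which has no vector of square $2$. So $L(Y)$ has no mirror lattice, even in the wider sense of \cite{Dol} which allows $U(m)$ in place of $U$.
\end{example}

\begin{example}
Let $W=x^2+y^6+z^6+w^6$, $H=J_W$ and $\Gamma=\la\iota,(yz)\ra$. The generator of $S$ fixes six points on $x=y-z=0$, and two points exchanged by $\iota$. So $r+r'=26$: the theorem of \cite{ABS} fails for this group.
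\end{example}

\subsection{Proof of Theorem \ref{higher}}
For $S=1$ the statement is proved in \cite{ABS,CLPS,CP,BCP}; see \cite[Theorem 2.1]{BCP}. If $|S|=3$, then $f$ is homogeneous of some degree $k$ with $1/n+3/k=1$, so $n=2$ or $4$. The case $n=2$ is contained in Theorem \ref{inv}. Let $n=4$, and let $\rho$ be the automorphism $x\mapsto ix$.

Here $f$ is the Fermat or the Klein quartic. For the latter $|\SL(W)/J_W|=7$, so by symmetry we may assume $H=J_W$. Then $\{W=0\}$ deforms equivariantly to the Fermat surface. For both potentials the mirror $\{W^T=0\}/H^T$ is equivariantly birational to $\{\sum y_i=0,\ u^4=\prod y_i\}$, where the $y_i$ are the four monomials and $u=xyzw$. So we may assume that $W$ is the Fermat quartic. It then lies in $\cU$ and $\cU'$.

The quotient of $\{W=0\}/H$ by $\rho$ is $\IP^2/H$. So $H^2(X,\IQ)^\rho$ is spanned by the hyperplane class and by exceptional classes, and lies in $L_\IQ$. As $\rho\in\IT$, it is trivial on $L_0$. It fixes the roots $r_i$ of the edges not containing $x^4$, and permutes transitively those of the other edges. Thus $H^2(X,\IQ)^\rho$ is spanned by $L_0$ and the $C_e$ with $x^4\notin e$. Polarity exchanges the two kinds of edges. By Theorem \ref{Phi}, the lattices $B=H^2(X,\IZ)^\rho$ and $B'=\Phi^{-1}H^2(X',\IZ)^\rho$ are orthogonal complements in $\Lambda$.

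The fixed points of $S$ on $\IP^2/H$ are the three points $(1:\zeta:\zeta^2)$ with $\zeta^3=1$, and $f$ vanishes at exactly two of them. So $R=A_2^6$, where $\rho$ fixes two summands pointwise and permutes the other four cyclically. Over the $2$-adic integers $H^2(Y)=H^2(X)^S(3)\oplus R$, since both summands are unimodular. Hence, $2$-adically,
$$K=B^S(3)\oplus A_2^2\oplus A_2(4),\qquad K^T=(B')^S(3)\oplus A_2^2\oplus A_2(4).$$
The lattice $\Lambda^S$ has rank $8$ and is $2$-adically unimodular, and $A_2\cong A_2(-1)$ $2$-adically. So $\rk K+\rk K^T=20$, and the $2$-parts of the discriminant forms are opposite. The discriminant groups are $2$-groups, because $\rho^4=1$. Thus $K^\perp$ and $U\oplus K^T$ have the same signature and discriminant form, and they are isometric by \cite[Corollary 1.13.3]{Ni2}. \qed

\subsection{Proof of Theorem \ref{all}}
By Theorem \ref{toricinv} an admissible group of order two always gives a Dolgachev-Voisin pair. So it suffices to realize on $X$ the $37$ triples with $r\le10$ in Nikulin's classification (\cite{Ni3}; see \cite[Figure 1]{ABS}). Recall that the fixed locus is empty for $(10,10,0)$ and consists of two elliptic curves for $(10,8,0)$. Otherwise it consists of a curve of genus $(22-r-a)/2$ and $(r-a)/2$ rational curves.

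Take first the pyramids for which $P$ is twice a reflexive polygon. Then $X$ is the double cover of a smooth toric weak del Pezzo surface, branched along a smooth bi-anticanonical curve. This gives $(2,2,0)$ and $(r,r,1)$ for $1\le r\le7$. By the tables of \cite{ABS}, the potentials $x^2+y^5+z^5+w^{10}$ and $x^2+y^4z+z^7+w^7$, with $H=J_W$, give $(6,4,0)$ and $(10,6,0)$.

Next take $y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t)$, with $\deg a_i\le2i$. Let the coefficients be general, subject to the orders of vanishing at $t=0,\infty$ prescribed by Tables \ref{t1} and \ref{t2}. The edges of the Newton polygon of the right-hand side lie on the line $i=0$, on the lines of Table \ref{t1}, and on their images under $(i,k)\mapsto(i,12-4i-k)$. All are at distance $1$ or $2$ from the interior point $(2,2)$. So these surfaces come from pyramids, and $\iota$ is the fibrewise inversion.

There are no other reducible fibres. There are no $2$-torsion sections, as the cubic is irreducible. Hence every invariant class lies in the lattice spanned by the zero section and the components of the fibres. The invariant lattice is therefore the sum of $U$ and the lattices of Table \ref{t1}. This gives the $20$ triples of Table \ref{t2}.

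The last seven triples come from lattice involutions. Six are in Table \ref{t3}, where $\Delta$ is the anticanonical polytope of the given threefold. The rational curves in that table are the fibres over $(1:-1:0)$ and $(1:-1:0:0)$. They lie on $X$ because symmetric binary cubics vanish at $(1,-1)$.

Finally let $M=\{m\in\IZ^3:\sum m_i\text{ even}\}$. Let $\Delta$ be the convex hull of the twelve vectors of norm $2$, and let $\Gamma$ change the sign of the last coordinate. On both $X$ and $X'$ the fixed locus in the torus is a general curve of bidegree $(2,2)$, of genus one. Any other fixed curve is the closure of a translate of a one-dimensional torus in the boundary, so it is rational. Hence $r+a=20=(20-r)+a$. The fixed locus is not empty, so the triple is $(10,10,1)$. \qed

\section{Tables}

\begin{table}[h!]
$$\begin{array}{l|c|l|c}
\text{fibre}&\text{orders of }a_2,a_4,a_6&\text{edges (monomials }x^it^k)&\text{invariant part}\\\hline
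I_{2j},\ j\ge0&(0,j,2j)&k=0,\ \ ji+k=2j&A_1^j\\
I^*_{2j-2},\ 1\le j\le3&(1,j+1,2j+1)&i+k=3,\ \ ji+k=2j+1&D_{2j+2}\\
III^*&(2,3,5)&3i+2k=9,\ \ 2i+k=5&E_7\\
II^*&(2,4,5)&5i+3k=15&E_8
\end{array}$$
\caption{The fibres at $t=0$}\label{t1}
\end{table}

\begin{table}[h!]
$$\begin{array}{c|l|l}
t=0&t=\infty&(r,a,\delta)\\\hline
I_0&I_{2j},\ 0\le j\le6&(2,0,0)\text{ for }j=0,\text{ else }(2+j,j,1)\\
I_0^*&I_{2j},\ 0\le j\le4&(6,2,0)\text{ for }j=0,\text{ else }(6+j,2+j,1)\\
I_2^*&I_{2j},\ 0\le j\le2&(8+j,2+j,1)\\
III^*&I_{2j},\ 0\le j\le1&(9+j,1+j,1)\\
II^*&I_0&(10,0,0)\\
I_4^*&I_0&(10,2,0)\\
I_0^*&I_0^*&(10,4,0)
\end{array}$$
\caption{The elliptic cases}\label{t2}
\end{table}

\begin{table}[h!]
$$\begin{array}{l|l|l|c}
\text{threefold}&\text{involution}&\text{genera of fixed curves}&(r,a,\delta)\\\hline
\IP^3&x_0\leftrightarrow x_1&3&(8,8,1)\\
\mathrm{Bl}_{\{x_2=x_3=0\}}\IP^3&x_0\leftrightarrow x_1&3,\ 0&(9,7,1)\\
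\IP(1,1,1,3)&x_0\leftrightarrow x_1&2&(9,9,1)\\
\IP^2\times\IP^1&x_0\leftrightarrow x_1\text{ on }\IP^2&2,\ 0&(10,8,1)\\
(\IP^1)^3&z_1\mapsto z_1^{-1}&1,\ 1&(10,8,0)\\
(\IP^1)^3&z_i\mapsto z_i^{-1}\text{ for all }i&\text{none}&(10,10,0)
\end{array}$$
\caption{The lattice involutions}\label{t3}
\end{table}

\clearpage
\end{document}
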